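\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\tG}{\widetilde{\mathrm{G}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}_+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
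\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Yy}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The homotopy type of spaces of short positive paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A path $A_t$ in $\G=\Sp(2n,\R)$ is {\bf positive} if it solves $\dot A_t=JP_tA_t$ with $P_t$ symmetric and positive definite. Such paths are the subject of Krein's stability theory, and they also arise at the extrema of Hamiltonians in Hofer geometry. Lalonde and McDuff~\cite{LM} studied those which start at the identity and never again have the eigenvalue $1$. In this paper we find the weak homotopy type of the space of these paths, for every endpoint. It is assembled from the loop groups of orthogonal groups, and is often disconnected. We also count the positive homotopy classes of paths of arbitrary index with any given nondegenerate endpoint.

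\subsection*{Main results}

We give $\R^{2n}$ the form $\omega(x,y)=\langle Jx,y\rangle$ and keep the notation of~\cite{LM}. Thus $\Ss_1\subset\G$ consists of the matrices with eigenvalue $1$, and $\Uu$ of the diagonalizable matrices with spectrum on the unit circle. A path $A_{t\in[0,1]}$ is {\bf short} if $A_0=\1$ and $A_t\notin\Ss_1$ for $t>0$. Theorem~1.2 of~\cite{LM} makes three assertions about short positive paths: (i) their endpoints are the elements of $\G-\Ss_1$ with an even number of eigenvalues in $(1,\infty)$; (ii) each has a short positive extension ending in $\Uu$; (iii) those ending in $\Uu$ form a path-connected space.

We shall identify the space involved in each assertion. For $A\in\G-\Ss_1$ the Cayley transform
$$
S_A=-J(A+\1)(A-\1)^{-1}
$$
is a symmetric matrix, which we also regard as a quadratic form. Given a symmetric $S$, let $\Ii(S)$ be the set of isotropic subspaces on which $S$ is positive definite. Let $\Ii(\infty)$ be the set of all isotropic subspaces. We let $\SO(W)$ act trivially on the Euclidean complement $W^\perp$, and define a subspace of the based loop group by
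$$
\Ll(S)=\bigcup_{W\in\Ii(S)}\Omega\SO(W)\ \subset\ \Omega\SO(2n).
$$

\begin{theorem}\label{thm:main}
Let $A\in\G-\Ss_1$ have an even number of eigenvalues in $(1,\infty)$.
\begin{description}
\item[(i)] The space of short positive paths ending at $A$ is weakly homotopy equivalent to $\Ll(S_A)$.
\item[(ii)] The space of extensions of such a path to $\Uu$, that is, of positive paths in $\G-\Ss_1$ from $A$ to $\Uu$, is weakly homotopy equivalent to $\Ll(-S_A)$.
\item[(iii)] The space of short positive paths with endpoint in $\Uu$ is weakly homotopy equivalent to
$$
\Ll(\infty)=\bigcup_{L\ \mathrm{Lagrangian}}\Omega\SO(L).
$$
This is a point if $n=1$. If $n=2$ it is homotopy equivalent to the disjoint union of a point and countably infinitely many copies of $S^1\times S^2$. If $n\ge3$ it has exactly two path components.
\end{description}
\end{theorem}

Since $\Ll(S)$ is never empty, we recover the first two assertions of~\cite{LM}. The third, however, is {\em false for every $n\ge2$}. A direct verification of this is given in Remark~\ref{rem:twist}. The spaces have higher homotopy as well: the inclusions $\Omega\SO(n)\subset\Ll(\infty)\subset\Omega\SO(2n)$ show that the stable group $\pi_{k+1}(\SO)$ is a retract of $\pi_k\Ll(\infty)$ for $1\le k\le n-3$.

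Our second theorem removes the hypothesis of shortness from the count of components. Let $\tG$ be the universal cover of $\G$, and let $\Pp(\tA)$ be the space of positive paths in $\tG$ from $\1$ to $\tA$. We write $i_z(\tA)$, $z\in S^1$, for the Bott--Long index function (see \S\ref{ss:bott}), and put
$$
\mu(\tA)=i_1(\tA),\qquad r(\tA)=\min_{z\in S^1}i_z(\tA).
$$
For a nondegenerate endpoint $\mu$ is the Conley--Zehnder index, normalized so that short positive paths have $\mu=n$.

\begin{theorem}\label{thm:comp}
Let $\tA$ lie over $\G-\Ss_1$. Then $\Pp(\tA)$ is nonempty if and only if $\mu\ge n$. In that case it is path-connected if $n=1$, while for $n\ge2$ the number of its path components is as follows:
$$
\begin{array}{c|ccc}
 & r\le1 & r=2 & r\ge3\\ \hline
\mu=n & 1 & \infty & 2\\
\mu>n & \text{does not occur} & \infty & 1
\end{array}
$$
When $\mu=n$ and $r\le 1$ the space is weakly contractible.
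\end{theorem}

We do not determine the higher homotopy groups when $\mu>n$.

The arguments of~\cite{LM} follow generic paths in the space of conjugacy classes. Slimowitz~\cite{Sl} and Wang--Zhou~\cite{WZ} applied that method to positive loops. Loops end in $\Ss_1$ and are not considered here, and we use no result of those two papers. The causal geometry of the positive cone is studied by Abbondandolo--Benedetti--Polterovich~\cite{ABP}, and that of the region $S_A<0$ by Hedicke~\cite{H}.

Our proof starts from the fact that, up to conjugation, positivity places no restriction on the hyperbolic part of a path. This allows us to forget the condition $A_t\notin\Ss_1$, provided that we record a loop of matrices carried by the expanding subspaces of the $A_t$. A fast auxiliary flow then gathers all these subspaces into a single element of $\Ii(S_A)$. These two steps are taken in \S3, and the theorems are proved in \S4. The last section gives an application to periodic Hamiltonian systems.

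\section{Basic facts}

Positive paths carry the $C^1$-topology. A {\bf family} is a continuous map from a compact polyhedron. We often use the following consequence of partitions of unity: a choice from convex sets which can be made continuously near each point can be made continuously everywhere. We call this a {\bf convex choice}.

\subsection{Increasing and admissible paths}

The letters $S,T$ denote symmetric matrices, and we always write $X=JT$, $X_t=JT_t$, $\hX=J\hT$, and so on. A path $T_t$ is {\bf increasing} if $\dot T_t>0$. A family of continuous nondecreasing paths is made increasing by mollifying and adding a small multiple of $(t-1)\1$. So, when the constraints are open, we freely use paths with corners and constant pieces. Corners of positive paths in $\G$ are rounded as in~\cite[Lemma 2.1]{LM}.

The map $A\mapsto S_A$ identifies $\G-\Ss_1$ with
$$
\Dd=\{T:\det(\1-X)\ne0\}.
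$$
An eigenvalue $\lambda$ of $A$ gives the eigenvalue $(\lambda+1)/(\lambda-1)$ of $JS_A$. Thus the unit circle goes to the imaginary axis, its exterior to the right half plane, and $(1,\infty)$ to itself. The hypothesis of Theorem~\ref{thm:main} says that $\det(\1-JS_A)>0$.

Let $\Ff(S)$ be the space of increasing paths in $\Dd$ with $T_0<0$ and $T_1=S$. We define $\Ff(\infty)$ by replacing the last condition with $T_1>0$.

\begin{lemma}\label{le:cayley}
Positive paths in $\G-\Ss_1$ correspond to increasing paths in $\Dd$. The space of short positive paths ending at $A$ is weakly equivalent to $\Ff(S_A)$.
\end{lemma}

\begin{proof}
If $\dot A=JPA$, differentiation gives $\dot S_A=2C^TPC$ with $C=A(A-\1)^{-1}$. This proves the first statement. If $A_t$ is positive and $A_0=\1$, then $S_{-A_t}=-J^TS_{A_t}^{-1}J$ increases from $0$, so $S_{A_t}<0$ for small $t>0$. When $S_A<0$, the short positive paths ending at $A$ correspond in this way to the increasing paths from $0$ to $S_{-A}$, which form a nonempty convex set. Hence cutting off such an initial segment and attaching one are homotopy inverse operations on families.
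\end{proof}

Call a $C^1$ path $T_t$ {\bf admissible} if $x^*\dot T_tx>0$ for every complex eigenvector $x$ of $X_t$ with eigenvalue in $i\R$. Part (i) of the next lemma is a known criterion for Lyapunov inequalities; see Scherer~\cite{Sch}, and~\cite{CHS} for the method of proof. Infinitesimal forms of (ii) for hyperbolic matrices appear in~\cite[Lemma 3.5]{LM} and~\cite[Proposition D]{WZ}.

\begin{lemma}\label{le:adm}
\begin{description}
\item[(i)] If the symmetric matrix $Q$ is positive on all eigenvectors of $X$ with eigenvalue in $i\R$, there is a symmetric $H$ with $Q-X^TH-HX>0$.
\item[(ii)] For every family of admissible paths $T_t$ there is a family of paths $M_t\in\G$, with $M_1=\1$, such that $M_t^TT_tM_t$ is increasing. We may take $M_t\equiv\1$ on a closed set of parameters where $T_t$ is already increasing.
\end{description}
\end{lemma}

\begin{proof}
(i) Otherwise the separation theorem gives a nonzero $Z\ge0$ with $\tr ZQ\le0$ and $XZ+ZX^T=0$. The range of $Z$ is then invariant under $X$, and $X$ is skew for the inner product $Z^{-1}$ on it. So $Z=\sum x_kx_k^*$, where the $x_k$ are eigenvectors with imaginary eigenvalues. This gives $\tr ZQ>0$, a contradiction.

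(ii) If $\dot M_t=JH_tM_t$, then
$$
\tfrac{d}{dt}(M_t^TT_tM_t)=M_t^T(\dot T_t-X_t^TH_t-H_tX_t)M_t .
$$
By (i), a convex choice of $H_t$ makes this positive.
\end{proof}

This operation replaces $X_t$ by $M_t^{-1}X_tM_t$. The homotopy obtained from $sH_t$, $0\le s\le1$, preserves both admissibility and the property of being increasing. Thus the two kinds of path give weakly equivalent spaces, provided that the constraints at times $t<1$ are invariant under conjugation.

For $c\ge0$ let $E_c(T)\subset\R^{2n}$ be the invariant subspace of $X$ belonging to the eigenvalues with real part $>c$, and put $E(T)=E_0(T)$. This subspace is isotropic, and $T$ restricts to zero on it. We call $c>0$ a {\bf cut} for $T$ if it is not the real part of an eigenvalue of $X$. A cut gives an invariant splitting
$$
\R^{2n}=E_c\oplus E_c'\oplus V_c ,
$$
where $E_c'$ is dual to $E_c$ and $V_c$ belongs to the strip $|\re\xi|<c$. The splitting depends smoothly on $T$.

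A change of a path from $T_t$ to $T_t+\Delta_t$ is {\bf vertical} if, locally in $t$, there is a cut such that $\Delta_tV_c=0$ and no imaginary eigenvalue is created on $E_c\oplus E_c'$. Differentiating $\Delta_tV_c=0$ shows that the form $\dot\Delta_t$ restricts to zero on $V_c$. Hence vertical changes preserve admissibility.

For example, we may replace $X|E_c$ by any $Y$ with spectrum in the right half plane, and $X|E_c'$ by minus the dual of $Y$. We denote the resulting symmetric matrix by $T^Y$. These $Y$ form a contractible set. Those without the eigenvalue $1$ are mapped by $Y\mapsto\1-Y$ onto the elements of $\GL(E_c)$ with spectrum in $\re\xi<1$. By scaling, this map is a homotopy equivalence with $\GL(E_c)$.

\begin{remark}\label{rem:twist}
Let $T_t$ be an admissible path in $\Dd$ such that $E=E(T_t)$ is a plane at some time. Near that time we can make a vertical change in which $\1-Y$, or equivalently $A_t|E$, travels $k$ times round a generator of $\pi_1\GL(E)$. We call this a {\bf $k$-twist}.

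Twists already show that assertion (iii) of~\cite{LM} fails for $n\ge2$. If $X_0$ and $X_1$ have imaginary spectrum, the path $\1-X_t$ is closed up by the segments $\1-sX_0$ and $\1-sX_1$, $0\le s\le 1$. Its class in $\pi_1\GL(2n,\R)=\Z/2$ is a deformation invariant. Now take a direct sum of short positive paths in $\Sp(2)$ with elliptic endpoints, exactly two of which are hyperbolic at some common time. A $1$-twist changes the invariant, since the contribution $\1+Y^T$ of the dual block is a contractible loop. Lemma~\ref{le:adm} makes the twisted path positive, with the same endpoint and without changing its invariant.
\end{remark}

\subsection{The Bott index and isotropic subspaces}\label{ss:bott}

We use the following properties of the integer $i_z(\tA)$; see Bott~\cite{B} and Long~\cite{Lo}. Here $A$ is the image of $\tA$ in $\G$.

\begin{description}
\item[(B1)] It is invariant under conjugation, additive under direct sums, lower semicontinuous in $(z,\tA)$, and locally constant where $z$ is not an eigenvalue of $A$. It satisfies $i_{\bar z}=i_z$ and jumps by $\pm1$ when $z$ crosses a simple eigenvalue.
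\item[(B2)] Along a positive path $A_{t\in[a,b]}$ it increases by $\sum_{a\le t<b}\dim\ker(A_t-z\1)$. At the identity, $i_1=-n$ and $i_z=0$ for $z\ne1$.
\item[(B3)] The generator of $\pi_1\G$ adds $2$ to every $i_z$. If $A\notin\Ss_1$, then $\mu-n$ has the parity of the number of eigenvalues in $(1,\infty)$.
\end{description}

In particular, a positive path from $\1$ to $\G-\Ss_1$ is short exactly when $\mu=n$. For $A\notin\Ss_1$ we also have
\begin{equation}\label{eq:bott}
i_z(\tA)\ \ge\ \mu(\tA)-n+\dim E(S_A).
\end{equation}
Indeed, moving slightly backwards along a positive path, we may assume that the spectrum is simple and does not contain $z$. There are then only $n-\dim E(S_A)$ eigenvalues on the upper half circle. From (\ref{eq:bott}) and (B3) it follows that
\begin{equation}\label{eq:two}
\mu>n\ \Longrightarrow\ r\ge2,\ \text{ and }\ r\ge3\ \text{ if in addition $A$ has an eigenvalue}<-1.
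\end{equation}

Let $\ind$ denote the number of positive eigenvalues of a Hermitian matrix, and put
$$
r(S)=\min_{\tau\in\R}\ind(S+i\tau J).
$$
Along a short positive path, $S_{A_t}+i\tau J$ starts out negative and increases. Its kernel is $\ker(A_t-z\1)$, where $(z+1)/(z-1)=i\tau$. So its positive index is $i_z$, by (B2). For large $|\tau|$ this index is $n=i_1$. Therefore $r(\tA)=r(S_A)$ at the end of a short positive path.

\begin{lemma}\label{le:iso}
\begin{description}
\item[(i)] The largest dimension of an element of $\Ii(S)$ is $r(S)$.
\item[(ii)] The set of $2$-planes in $\Ii(S)$ is connected or empty.
\end{description}
\end{lemma}

\begin{proof}
(i) If $W\in\Ii(S)$, every $S+i\tau J$ is positive on the complexification of $W$, so $\dim W\le r(S)$.

Conversely, choose $T<S$ so close to $S$ that $r(T)=r(S)$, and such that $X$ has simple spectrum. It is enough to find an isotropic subspace of dimension $r(T)$ on which $T\ge0$. In suitable symplectic coordinates, $T$ is the sum of a hyperbolic part and of forms $\epsilon_k\nu_k|z_k|^2$ on planes, with $\epsilon_k=\pm1$ and $\nu_1>\nu_2>\dots>0$. Then
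$$
r(T)=n+\min_{j\ge0}(\epsilon_1+\dots+\epsilon_j).
$$
Run through the planes in order, matching each negative plane with an unused earlier positive one whenever possible. Exactly $n-r(T)$ negative planes remain unmatched. Now take the sum of $E(T)$, the plane $z_k=\bar z_j$ in each matched pair, and a line in each unmatched positive plane.

(ii) Any two planes of $\Ii(S)$ lie in $\Ii(T)$ for some $T<S$ such that $X$ has simple spectrum, so we work with $T$. Let $\ell=\R v$ be a $T$-positive line. The planes of $\Ii(T)$ through $\ell$ correspond to the positive lines in the $T$-orthogonal complement of $\ell$ in $\ell^\omega$. The positive lines of any quadratic form make up a connected or empty set. The projection $(\ell,W)\mapsto\ell$ from flags is open, so it suffices to show that the positive lines with $\ind(T|\ell^\omega)\ge2$ form a connected set.

If $\ind T\ge3$, these are all the positive lines. If $\ind T=2$, they are given by
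$$
T(v,v)>0,\qquad T(X^{-1}v,X^{-1}v)<0,
$$
because $X^{-1}v$ is $T$-normal to $\ell^\omega$. Let $q_k,p_k$ be dual eigencoordinates, real or complex, on each hyperbolic block. Both inequalities are real linear in the quantities $|z_k|^2$ and $q_kp_k$. So the dense set of solutions with all $z_k,q_k\ne0$ is the product of a convex set, a torus, and the ranges of the $q_k$.

It remains to change the sign of a real $q_k$. Since $\ind T=2$, there are either no real blocks or two. Increasing the contribution of one of them to $T(v,v)$ improves both inequalities. After doing so we can move $p_k$ to $0$ in the other block, and then move $q_k$ through $0$.
\end{proof}

\subsection{Loops with isotropic support}

The {\bf support} of $g\in\OO(2n)$ is the range of $g-\1$. The support of a loop is the span of the supports of its values. Thus $\Ll(S)$ consists of the loops whose support belongs to $\Ii(S)$.

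To transport supports we use Courant's description of linear Dirac structures~\cite{C}. The map $g\mapsto\{((g-\1)y,(g+\1)y):y\in\R^{2n}\}$ identifies $\OO(2n)$ with the set of maximal null subspaces of the form $\langle x,\xi\rangle$ on $\R^{2n}\oplus\R^{2n}$. The transformation $(x,\xi)\mapsto(Mx,(M^T)^{-1}\xi)$ preserves this form. We obtain a continuous action $g\mapsto M\cdot g$ of $\GL(2n,\R)$ on $\OO(2n)$, with
$$
M\cdot\1=\1,\qquad \supp(M\cdot g)=M(\supp g).
$$

\begin{lemma}\label{le:rho}
There are an open neighbourhood $\Ll^+(S)$ of $\Ll(S)$ in $\Omega\SO(2n)$, a continuous map $\rho:\Ll^+(S)\to\Ll(S)$, and subspaces $W(g)\supset\supp\rho(g)$, with the following properties.
\begin{description}
\item[(i)] Locally in $g$, the subspace $W(g)$ is contained in a continuously varying element of $\Ii(S)$.
\item[(ii)] If $g\in\Ll(S)$, then $W(g)\subset\supp g$, and $g$ is joined to $\rho(g)$ in $\Omega\SO(\supp g)$ by a path which is continuous in $g$.
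\item[(iii)] For each compact $\Kk\subset\Ii(S)$ there is $\eta>0$ such that $g\in\Ll^+(S)$ whenever all the $\supp g_t$ lie within angle $\eta$ of a single $W\in\Kk$.
\end{description}
\end{lemma}

\begin{proof}
Let $Z$ be the symmetric matrix of least Hilbert--Schmidt norm such that $Z\ge(g_t-\1)(g_t-\1)^T$ for all $t$. Its range is $\supp g$, and it depends continuously on the compact set $\{g_t\}$ in the Hausdorff metric. The matrix $Z'=Z+JZJ$ anticommutes with $J$, so its positive part has isotropic range. This positive part equals $Z$ when $\supp g$ is isotropic.

Let $W(g)$ be the sum of the eigenspaces of $Z'$ with eigenvalue $\ge1/10$. Put $\chi=f(Z')$, where $f:\R\to[0,1]$ is continuous, zero below $1/10$ and one above $1/5$. Let $g_t'=\1+\chi(g_t-\1)\chi$. Define $\Ll^+(S)$ by the open conditions
$$
W(g)\in\Ii(S),\qquad \max_t\|g_t'-g_t\|<1 .
$$
They hold on $\Ll(S)$, where $\|g_t'-g_t\|\le2/\sqrt5$. Let $\rho(g)_t$ be the orthogonal polar factor of $g_t'$.

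For (i), lower the threshold $1/10$ slightly. For (ii), take polar factors along the segment from $g_t$ to $g_t'$. Finally, the two displayed conditions are open conditions on the set $\{g_t\}$. They hold on the compact collection of all nonempty closed subsets of the groups $\OO(W)$, $W\in\Kk$. This gives (iii).
\end{proof}

\section{Marked paths}

\subsection{Forgetting the eigenvalue $1$}

For a subspace $E$, let $\Bb(E)$ be the set of $B\in\GL(2n,\R)$ such that $\langle By,y\rangle>0$ for all nonzero $y\in E^\perp$. Let $\Pi_E$ be the orthogonal projection to $E$. The Schur complement
$$
B\longmapsto(\Pi_EB^{-1}|_E)^{-1}
$$
exhibits $\Bb(E)$ as the product of $\GL(E)$ with a convex set, formed by the other three blocks of $B$. So the inclusion $\OO(E)\subset\Bb(E)$ is a homotopy equivalence.

A {\bf mark} for $T$ is an element of $\Bb(E(T))$. The set of $(T,y)$ with $y\in E(T)^\perp$ is closed, so being a mark is an open condition on $(T,B)$. An orthogonal matrix supported in $E(T)$ is a mark for $T$, and $\1$ is a mark for every $T$.

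Let $\Mm(S)$ be the space of pairs $(T,B)$ in which $T_t$ is an increasing path with $T_1<S$, and $B_t$ is a continuous loop based at $\1$ such that $B_t$ is a mark for $T_t$. The path is {\em not} required to lie in $\Dd$. When $S=\infty$, conditions of the form $T<S$ are void.

We will deform marks one simplex at a time. Suppose given a family $(T(k),B(k))$ of marked matrices. By compactness there is $c_0\in(0,1/2)$ such that $B(k)\in\Bb(E_{c_0}(T(k)))$ for all $k$. Triangulate the parameter space so finely that each closed simplex has a common cut in $(0,c_0)$. Let $c_\sigma$ be the largest of the cuts chosen for the simplices containing $\sigma$. Then $E_\sigma=E_{c_\sigma}(T(k))$ is a vector bundle over $\sigma$, and
\begin{equation}\label{eq:tri}
B(k)\in\Bb(E_\sigma),\qquad E_{\sigma'}\subset E_\sigma\ \text{ over each face $\sigma'$ of $\sigma$}.
\end{equation}
Induction over the skeleta, using the equivalence $\OO(E_\sigma)\subset\Bb(E_\sigma)$, proves the following.

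\begin{lemma}\label{le:orth}
A family of marks can be deformed, with $T$ fixed, to a family of orthogonal marks supported in $E_c(T)$ for some $c>0$. The deformation may be taken constant on a subpolyhedron where the marks already have this form.\qed
\end{lemma}

\begin{prop}\label{prop:mark}
If $S=\infty$ or $\det(\1-JS)>0$, then $\Ff(S)$ is weakly equivalent to $\Mm(S)$. If $\det(\1-JS)<0$, then $\Ff(S)$ is empty.
\end{prop}

\begin{proof}
The last statement holds because $\det(\1-X)>0$ when $T<0$. We prove the first in three steps.

\smallskip\noindent{\em Step 1: a mark for each $T\in\Dd$.}
The subspace $E_{1/2}(T)^\perp$ is invariant under $X^T$, and on it the spectrum of $\1-X^T$ lies in the right half plane. By Lyapunov's theorem and a convex choice, there is a continuous function $h(T)>0$ such that
$$
b(T)=(\1-X)h(T)
$$
is positive on $E_{1/2}(T)^\perp$. For $T\in\Dd$ this matrix is invertible, and so is a mark.

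Let $\Mm'(S)$ be the space of marked increasing paths with $T_0<0$, $T_1=S$ and $B_1=b(S)$, the mark $B_0$ being free. For $S=\infty$ we require instead $T_1>0$ and leave $B_1$ free. The map $T\mapsto(T,b(T))$ embeds $\Ff(S)$ in $\Mm'(S)$.

\smallskip\noindent{\em Step 2: this embedding is a weak equivalence.}
By Lemma~\ref{le:adm} we may use admissible paths in both spaces, transforming marks by $B\mapsto M^{-1}B(M^{-1})^T$. Take a disc of paths in $\Mm'(S)$ with boundary in $\Ff(S)$. Triangulate the product of the disc with $[0,1]$ as in (\ref{eq:tri}). Over $\sigma$ consider the bundle
$$
\Yy_\sigma=\{(T^Y,B):\ Y\in\mathrm{End}\,E_\sigma\text{ has spectrum in }\re\xi>0,\ \ B\in\Bb(E_\sigma)\}.
$$
Let $\Yy^0_\sigma\subset\Yy_\sigma$ consist of the pairs $(T^Y,b(T^Y))$ with $\1-Y$ invertible. The Schur complement of $b(T^Y)$ is $\1-Y$ times a positive definite matrix. Hence $\Yy_\sigma^0\subset\Yy_\sigma$ is a homotopy equivalence on each fibre, both fibres being equivalent to $\GL(E_\sigma)$. Over a face $\sigma'$ we have $\Yy_{\sigma'}\subset\Yy_\sigma$ and $\Yy^0_{\sigma'}\subset\Yy^0_\sigma$.

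By induction over the skeleta we can therefore deform the given section into the $\Yy_\sigma^0$. We keep it fixed over the boundary of the disc and, when $S\ne\infty$, at $t=1$. A definite matrix $T$ is not changed, since $E(T)=0$.

The change $\Delta$ made in $T$ is so far only continuous in $t$. Choose cuts smaller than all the $c_\sigma$, and let $\chi(T)$ be a convex combination of the corresponding spectral projections onto $E_c\oplus E_c'$, with coefficients smooth in $T$. Then $\chi^T\Delta\chi=\Delta$. Replace $\Delta$ by $\chi^T\Delta'\chi$, where $\Delta'$ is a close approximation to $\Delta$ which is smooth in $t$ and vanishes wherever the section was to be kept fixed. This change is $C^1$ and vertical, so all the paths are admissible. By openness the marks remain marks, and a small linear homotopy returns the final ones to $b(T)$.

\smallskip\noindent{\em Step 3: the end conditions.}
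Since $\det b(S)>0$, there is a path of marks for $S$ from $b(S)$ to $\1$. Appending it, with $T$ constant, replaces the condition on $B_1$ by $B_1=\1$. Appending the reversed path gives a homotopy inverse. The marks for a definite matrix form a convex set, so we may also require $B_0=\1$, and $B_1=\1$ when $S=\infty$.

Initial and final segments marked by $\1$ can now be added or removed at will, because the increasing paths between two points form a convex set. So we may drop the condition $T_0<0$, and replace the condition on $T_1$ by $T_1<S$.
\end{proof}

Let $\Nn(S)\subset\Mm(S)$ consist of the pairs $(T,g)$ such that $g_t$ is orthogonal and $\supp g_t\subset\ker(X_t-\1)$ for all $t$.

\begin{lemma}\label{le:norm}
The inclusion $\Nn(S)\subset\Mm(S)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Take a disc in $\Mm(S)$ with boundary in $\Nn(S)$. After prolonging the paths slightly, the marks equal $\1$ near $t=1$. By Lemma~\ref{le:orth} we may assume that they are orthogonal and supported in $E_c(T_t)$, with $0<c<1$.

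Choose numbers $c_j\in(0,c)$ and a smooth partition of unity $\phi_j(T)$, such that $c_j$ is a cut on the support of $\phi_j$. Let $f_j(\xi)$ equal $1-\xi$ for $\re\xi>c_j$, equal $-1-\xi$ for $\re\xi<-c_j$, and vanish in between. Let $\zeta:[0,1]\to[0,1]$ be smooth, with $\zeta(1)=0$ and $\zeta=1$ at all times at which some mark is not $\1$. The homotopy
$$
X_t+s\,\zeta(t)\sum_j\phi_j(T_t)f_j(X_t),\qquad 0\le s\le1,
$$
is vertical. It keeps the original $E_c(T_t)$ inside the expanding subspace, and it fixes the vectors of $\ker(X_t-\1)$. At $s=1$ it gives the identity on the support of each mark.

Now apply Lemma~\ref{le:adm}(ii) to the whole homotopy, with $M_t\equiv\1$ at $s=0$, and replace $g_t$ by $M_t^{-1}\cdot g_t$. This moves the disc into $\Nn(S)$ and keeps its boundary there.
\end{proof}

\subsection{The fast flow}

Given a path $T_t$ and $\kappa\ge0$, let $\Phi_{t,s}\in\G$ be the propagator, from time $s$ to time $t$, of
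\begin{equation}\label{eq:flow}
\dot x=\kappa X_tx .
\end{equation}
For solutions $x,y$ the number $\omega(x,y)$ is constant, and
\begin{equation}\label{eq:mono}
\tfrac{d}{dt}\,T_t(x,x)=\dot T_t(x,x),
\end{equation}
whatever the value of $\kappa$. We combine this monotone quadratic form with invariant cones, two familiar tools of hyperbolic dynamics (see~\cite{W}).

\begin{lemma}\label{le:cone}
Let $c\in(0,1)$ be a cut for $T_*$, and put $E=E_c(T_*)$. For each $\theta>0$ there are a neighbourhood $O$ of $T_*$ and a constant $C$, independent of $\kappa\ge0$, with the following property. If $T_t\in O$ on $[a,b]$ and $x$ is a nonzero solution of (\ref{eq:flow}) with $x(a)\in E\cup\ker(X_a-\1)$, then $x(b)$ lies within angle $\theta$ of $E$ and
$$
|x(a)|\le Ce^{-\kappa c(b-a)}|x(b)|.
$$
\end{lemma}

\begin{proof}
Let $F$ be the invariant complement of $E$. Choose inner products such that $(X_*x,x)>c\|x\|^2$ on $E-0$ and $(X_*x,x)<c\|x\|^2$ on $F-0$. The field $X_*x$ points strictly into any narrow cone $\|x_F\|\le\theta'\|x_E\|$, and in this cone it increases $\|x_E\|$ at a rate greater than $c$. Both properties persist for $X$ near $X_*$. For such $X$ the cone also contains $\ker(X-\1)$.
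\end{proof}

\begin{prop}\label{prop:flow}
Given $C_0$ and $\eta>0$, the following holds for all large $\kappa$. Let $T_t$ be a path with $\|T_t\|,\|\dot T_t\|\le C_0$ and $\dot T_t\ge C_0^{-1}\1$. Then for each $t$ there is an isotropic subspace $W$ such that $T_t+\eta\1\ge0$ on $W$, and all the subspaces $\Phi_{t,s}\ker(X_s-\1)$, $s\le t$, lie within angle $\eta$ of $W$.
\end{prop}

\begin{proof}
Fix $t$. Say that a solution $v$ is {\em born at} $s\le t$ if $X_sv(s)=v(s)$ and $|v(t)|=1$. At the time of birth we have
\begin{equation}\label{eq:birth}
T_s(y,v(s))=\omega(y,v(s))\quad\text{for all }y,
\end{equation}
and in particular $T_s(v,v)=0$. So (\ref{eq:mono}) gives $\int_s^t|v|^2\le C_0^2$. Since $|\dot v|\le\kappa C_0|v|$ and $|v(t)|=1$, it follows that $|v|\le C\sqrt\kappa$ on $[s,t]$ when $\kappa\ge1$.

We claim that $\omega(v,v')\to0$ uniformly as $\kappa\to\infty$, for solutions born at $s\le s'$. Fix a small $\theta$, and cover the ball $\|T\|\le C_0$ by finitely many neighbourhoods from Lemma~\ref{le:cone}. Let $c$ be the least of their cuts. Choose $\delta>0$ so that every time interval of length at most $\delta$ is mapped into one of these neighbourhoods. Let $E$ be the subspace attached to the interval $[t-\delta,t]\cap[0,1]$. There are three cases.

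\smallskip\noindent$\bullet$ If $s'\le t-\delta$, the lemma gives $|v'(s')|\le C\sqrt\kappa\,e^{-\kappa c\delta}$. Evaluating at time $s'$, we get $|\omega(v,v')|\le C\kappa e^{-\kappa c\delta}$.

\noindent$\bullet$ If $s>t-\delta$, both $v(t)$ and $v'(t)$ lie within angle $\theta$ of the isotropic subspace $E$. So $\omega(v,v')=O(\theta)$.

\noindent$\bullet$ If $s\le t-\delta<s'$, note that $\Phi_{t,t-\delta}E$ has the dimension of $E$ and lies within angle $\theta$ of it. So there is a solution $w$ with $w(t-\delta)\in E$, $|w(t)|=1$ and $|w(t)-v'(t)|=O(\theta)$. Evaluating at time $t-\delta$ gives $|\omega(v,w)|\le C\sqrt\kappa\,e^{-\kappa c\delta}$, and $\omega(v,v')$ differs from $\omega(v,w)$ by $O(\theta)$.

\smallskip\noindent
Since $\theta$ is arbitrary, the claim follows.

Next let $v_1,\dots,v_m$ be born at $s_1\le\dots\le s_m$, and put $x(u)=\sum_{s_j\le u}a_jv_j(u)$. By (\ref{eq:mono}), $T_u(x,x)$ does not decrease between births. Its jumps are given by (\ref{eq:birth}). Hence
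\begin{equation}\label{eq:pick}
T_t(x,x)\ \ge\ 2\sum_{i<j}a_ia_j\,\omega(v_i,v_j).
\end{equation}

Suppose that the proposition fails along a sequence $\kappa\to\infty$. Pass to a subsequence for which $T_t$ converges to some $T_*$, and the set of unit vectors $v(t)$ converges in the Hausdorff metric. By the claim, the limit set spans an isotropic subspace $W$. Applying (\ref{eq:pick}) with $m\le 2n$ shows that $T_*\ge0$ on $W$. This $W$ has the required properties far along the sequence, a contradiction.
\end{proof}

\section{Proof of the main results}

\subsection{Short paths}

We need to realize isotropic subspaces as eigenspaces.

\begin{lemma}\label{le:interp}
Let $W$ be isotropic.
\begin{description}
\item[(i)] If $W\in\Ii(S)$, there is $\hT<S$, depending continuously on $W$, such that $\hX=\1$ on $W$.
\item[(ii)] Suppose that $T\ge0$ on $W$. Put $D=X-\1$ and let $0<\eps\le1$. Then there is $\hT\le T+\eps D^TD$ such that $\hX=\1$ on $W$, and $\|\hT\|$ is bounded in terms of $\|T\|$ and $\eps$ only.
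\end{description}
\end{lemma}

\begin{proof}
Let $Q$ be symmetric and nonnegative on $W$. Put $R=(Q+J)|_W$ and $a=\Pi_WR$. Since $W$ is isotropic, $a$ represents the restriction of $Q$ to $W$. If $\ker a\subset\ker R$, define $\hT=Q-Ra^{-1}R^T$, inverting $a$ on its range. Then $\hT\le Q$ and $\hT w=-Jw$ for $w\in W$, that is, $\hX w=w$.

For (i), take $Q<S$ positive on $W$ and continuous in $W$. For (ii), take $Q=T+\eps D^TD$. Then $Q+J=(\eps D^T-J)D$, so
$$
|Rw|^2\le C|Dw|^2\le C\eps^{-1}\langle aw,w\rangle .
$$
Hence $\ker a\subset\ker R$ and $\|Ra^{-1}R^T\|\le C/\eps$.
\end{proof}

\begin{prop}\label{prop:model}
For every $S$, including $S=\infty$, the spaces $\Mm(S)$ and $\Ll(S)$ are weakly equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{le:norm} we may replace $\Mm(S)$ by $\Nn(S)$. For $(T,g)\in\Nn(S)$ write $g_{t,s}=\Phi_{t,s}\cdot g_s$. Since $T_1<S$, Proposition~\ref{prop:flow} and Lemma~\ref{le:rho}(iii) show that the loop $s\mapsto g_{1,s}$ lies in $\Ll^+(S)$ for all large $\kappa$, locally uniformly in $T$. Choose such a $\kappa$ as a continuous function of $T$, and define
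$$
\alpha:\Nn(S)\to\Ll(S),\qquad \alpha(T,g)=\rho(s\mapsto g_{1,s}).
$$
We show that $\alpha$ is a weak equivalence.

\smallskip\noindent{\em Step 1: a right inverse.}
For $g\in\Ll(S)$, Lemmas~\ref{le:rho}(i) and~\ref{le:interp}(i) allow a convex choice of $\hT=\hT(g)<S$ with $\hX=\1$ on $W(g)$. Put $D=\hX-\1$. By Lemma~\ref{le:adm}(i) we can choose $H=H(g)$ continuously with $D^TD-\hX^TH-H\hX>0$. Set $M_t=e^{\eps tJH}$ and
$$
\beta(g)=\bigl(M_t^T(\hT+\eps tD^TD)M_t,\ \ M_t^{-1}\cdot\rho(g)_t\bigr).
$$
If $\eps=\eps(g)>0$ is continuous and small enough, then $\beta(g)\in\Nn(S)$. It is a small perturbation of the constant path $\hT(g)$ marked by $\rho(g)$.

Since $\hT<S$, each subspace $E_c(\hT)$ belongs to $\Ii(S)$. By Lemmas~\ref{le:cone} and~\ref{le:rho}(iii), once $\eps$ is small the transported loop of $\beta(g)$ lies in $\Ll^+(S)$ for {\em every} $\kappa\ge0$. We may therefore deform first $\kappa$ and then $\eps$ to $0$. This gives $\alpha\beta\simeq\rho\rho\simeq\mathrm{id}$.

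\smallskip\noindent{\em Step 2: every family in $\Nn(S)$ is homotopic in $\Mm(S)$ to a family of marked constant paths.}
As in~\cite[\S4.1]{LM}, the homotopy replaces a growing part of the path by a standard one. Put $D_t=X_t-\1$ and $T_t^+=T_t+\eps D_t^TD_t$. For small $\eps>0$, which we now fix, the family $(T^+,g)$ lies in $\Nn(S)$ and is homotopic to $(T,g)$.

Choose $C_1$ so that $C_1-1$ exceeds all the $\|T_t^+\|$, as well as the bound of Lemma~\ref{le:interp}(ii) for matrices within distance $1$ of the $T_t$. By openness and compactness there is $\eta_0>0$ such that
\begin{equation}\label{eq:stable}
\|T\|\le C_1,\ \ g\in\OO(2n),\ \ \|(X-\1)(g-\1)\|<\eta_0\ \Longrightarrow\ g\text{ is a mark for }T.
\end{equation}

We claim that for large $\kappa$ there is $\hT_t$, continuous in $t$ and in the parameters, such that
\begin{equation}\label{eq:hat}
\|\hT_t\|<C_1,\qquad \hT_t<T_t^+,\qquad \max_{s\le t}\|(\hX_t-\1)(g_{t,s}-\1)\|<\eta_0 .
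\end{equation}
These conditions are open and convex, so it is enough to satisfy them at each point. Take $W$ from Proposition~\ref{prop:flow}, and apply Lemma~\ref{le:interp}(ii) to $T_t+\eta\1$. The resulting matrix is less than $T_t^++C\eta\1$, with $C$ independent of $\eta$. Subtract $C\eta\1$ from it. The last norm in (\ref{eq:hat}) is then $O(\eta)$, because the support of $g_{t,s}$ lies within angle $\eta$ of $W$. Taking $\eta$ small proves the claim.

For $t\in[0,1]$ consider the nondecreasing marked path made of the following three pieces:

\smallskip\noindent$\bullet$ the constant path $\hT_t$, marked by $s\mapsto g_{t,s}$, $0\le s\le t$;

\noindent$\bullet$ the segment from $\hT_t$ to $T_t^+$, marked by $g_{t,t}=g_t$;

\noindent$\bullet$ the path $(T_s^+,g_s)$, $t\le s\le1$.

\smallskip\noindent
These are marks by (\ref{eq:stable}) and (\ref{eq:hat}). Up to a segment marked by $\1$, this path is $(T^+,g)$ when $t=0$, and is a marked constant path when $t=1$.

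\smallskip\noindent{\em Step 3: every family of marked constant paths is homotopic to one which factors through $\beta$.}
Let $T<S$ be the constant value. By Lemma~\ref{le:orth} we may assume that the loop $g$ of marks is orthogonal and supported in $E_c(T)$. Then $g\in\Ll(S)$.

Locally in the parameters, $E_c(T)$ is contained in a continuously varying subspace $E_{c'}(T)\in\Ii(S)$. So there is a convex choice of $T'<S$ with $X'=\1$ on $E_c(T)$. Along the segment from $T$ to $T'$ the subspace $E_c(T)$ remains invariant and expanding, so the $g_t$ remain marks. Next deform $g$ to $\rho(g)$ by Lemma~\ref{le:rho}(ii). Finally move $T'$ linearly to $\hT(g)$. This is allowed because both $X'$ and $\hX(g)$ are the identity on $W(g)$. We have reached $\beta(g)$, up to the perturbation of Step 1.

\smallskip
Thus every family in $\Nn(S)$ is freely homotopic to one of the form $\beta f$. Together with $\alpha\beta\simeq\mathrm{id}$, this shows that $\alpha$ is bijective on $\pi_0$ and surjective on all homotopy groups. If a sphere homotopic to $\beta f$ is killed by $\alpha$, then $f\simeq\alpha\beta f$ is null-homotopic, and hence so is the sphere. So $\alpha$ is also injective on homotopy groups.
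\end{proof}

\begin{remark}\label{rem:nat}
By Step 3, a constant path $T<S$ marked by $g\in\Omega\SO(E(T))$ corresponds to the component of $g$ in $\Ll(S)$. This has two consequences.

(i) The path of marks chosen in Step 3 of Proposition~\ref{prop:mark} serves for all matrices near a given one. So, for $S'<S$ in a small neighbourhood, the map $\pi_0\Ff(S')\to\pi_0\Ff(S)$ which appends a segment is induced by the inclusion $\Ll(S')\subset\Ll(S)$.

(ii) Suppose that no $X_t$ has an eigenvalue in $[1,\infty)$. Then the marks $b(sT_t)$, $0\le s\le1$, give a deformation to positive definite marks, and we may use $b(sS)$ as the path of marks at the endpoint. A $k$-twist of $T$ in a plane $E$ then corresponds to a loop of degree $k$ in $\SO(E)$. Indeed, among marked paths the loop of matrices $Y$ can be contracted, leaving only the loop of marks.
\end{remark}

\begin{lemma}\label{le:L}
Put $r=r(S)$, with $r(\infty)=n$.
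\begin{description}
\item[(i)] If $r\le1$, then $\Ll(S)$ is a point.
\item[(ii)] If $r\ge2$ and $W\in\Ii(S)$ is any $2$-plane, then $\Omega\SO(W)$ meets every path component of $\Ll(S)$.
\item[(iii)] If $r=2$, then $\Ll(S)$ is homotopy equivalent to the disjoint union of a point and, for each $w\ge1$, a copy of the space of oriented $2$-planes in $\Ii(S)$.
\item[(iv)] If $r\ge3$, then $\pi_0\Ll(S)\to\pi_1\SO(2n)=\Z/2$ is a bijection.
\end{description}
\end{lemma}

\begin{proof}
We use Lemma~\ref{le:iso} throughout, noting that $\Ii(\infty)=\Ii(\1)$. Part (i) is immediate. Every loop in $\SO(m)$, $m\ge2$, is homotopic to one in $\SO(2)$, so (ii) follows from the connectedness of the set of planes. For (iv), take the plane in (ii) inside a $3$-dimensional element of $\Ii(S)$, and use $\pi_1\SO(3)=\Z/2$.

If $r=2$, each nonconstant loop is supported in a unique plane, and the absolute value $w$ of its degree is locally constant on $\Ll(S)$. The loops with $w=0$ have the form $\exp\xi_t$, where $\xi$ is a based loop in $\mathfrak{so}(W)$. They are contracted by scaling $\xi$. A loop with $w\ge1$ orients its plane, and the loops of degree $w$ in a given oriented plane form an affine space. This proves (iii).
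\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemma~\ref{le:cayley} and Propositions~\ref{prop:mark} and~\ref{prop:model}.

For the other parts we replace $\Uu$ by the set where $S_A>0$. The Cayley transform of $\Uu-\Ss_1$ is the set $\Ee$ of those $T$ for which $X$ is skew for some inner product $h$. Let $\widetilde\Ee$ be the space of such pairs $(T,h)$.

We claim that each $T_*\in\Ee$ has arbitrarily small contractible open neighbourhoods in $\Ee$ whose preimages in $\widetilde\Ee$ are contractible. Since $X_*$ is semisimple, the nearby Hamiltonian matrices are uniquely of the form $e^m(X_*+y)e^{-m}$, with $m$ and $y$ in small balls in the range and the kernel of $\mathrm{ad}\,X_*$. If $X_*+y$ is skew for $h$, then so is $X_*$, which is an imaginary linear combination of its spectral projections. So the contraction $(m,y)\mapsto(sm,sy)$ preserves $\Ee$ and lifts to $\widetilde\Ee$. There it ends in the convex fibre over $T_*$. This proves the claim.

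On a space of positive paths with free endpoint, the endpoint map is locally a product projection. By McCord's theorem~\cite[Theorem 6]{Mc}, a map which is a weak equivalence over each set in a basis of open sets is a weak equivalence. So adjoining a choice of $h$ at the endpoint does not change the weak homotopy type of the paths ending in $\Ee$, or of those ending in its open subset $\{T>0\}$. Given $h$, we can prolong the path along $T_1+sh$, $s\ge0$. This ray stays in $\Ee$, because $Jh$ is skew for $h$, and it is eventually positive definite. Hence the two end conditions give weakly equivalent spaces.

The space in (iii) is therefore equivalent to $\Ff(\infty)$, and so to $\Ll(\infty)$. Its description follows from Lemma~\ref{le:L}, since the oriented Lagrangian planes of $\R^4$ form $\mathrm U(2)/\SO(2)\cong S^1\times S^2$.

The space in (ii) is equivalent to that of increasing paths in $\Dd$ from $S_A$ to $\{T>0\}$. The substitution $T_t\mapsto-T_{1-t}$ identifies this with $\Ff(-S_A)$. Since $\det(\1+JS_A)=\det(\1-JS_A)>0$, this is equivalent to $\Ll(-S_A)$.
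\end{proof}

\subsection{Paths of higher index}

We now prove Theorem~\ref{thm:comp}. By (B2), $\Pp(\tA)$ is empty when $\mu<n$. When $\mu=n$ the theorem follows from (B3), Theorem~\ref{thm:main}(i) and Lemma~\ref{le:L}. From now on $\mu(\tA)>n$, so that $r\ge2$ by (\ref{eq:two}). We use the same letter for a path and for its lift to $\tG$.

\begin{lemma}\label{le:exit}
Let $n\ge2$, and let $A'\in\tG$ lie over $\Ss_1$, with $i_1(A')=n$. Then $r(A')\ge2$. If $i_{-1}(A')=2$, then $A'$ has no eigenvalue $<-1$.
\end{lemma}

\begin{proof}
Fix $z\ne1$. Move $A'$ a little along a positive path on its generalized $1$-eigenspace, leaving the complementary summand unchanged. This does not change $i_z$, and it produces an element over $\G-\Ss_1$ with $\mu>n$. Now apply (\ref{eq:two}).
\end{proof}

By a {\bf tail} we mean a positive path ending at $\tA$ whose starting point $A'$ lies over $\G-\Ss_1$, has $\mu(A')=n$ and, if $n\ge2$, has $r(A')\ge2$.

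\begin{lemma}\label{le:tail}
Tails exist. For every tail, concatenation gives a surjection $\pi_0\Pp(A')\to\pi_0\Pp(\tA)$.
\end{lemma}

\begin{proof}
Consider positive paths on $(-\infty,0]$ which end at $\tA$ and have $P_t=\1$ near $-\infty$. Along them $i_1\to-\infty$ as $t\to-\infty$. Every tail extends to such a path, and any two such paths are joined by interpolating their Hamiltonians.

The condition $\dim\ker(A-\1)\ge2$ has codimension $3$ in $\G$. So, after a small perturbation of a one-parameter family, $i_1$ changes by one at a time on the relevant compact part of each path. On such a path the times at which a tail can start form an open interval, since $i_1$ and $r$ are monotone. This interval is nonempty by Lemma~\ref{le:exit} and the lower semicontinuity of $r$. Hence the space of tails is nonempty and connected.

The image of $\pi_0\Pp(A')$ is a locally constant function of the tail. Indeed, two nearby tails can be prolonged backwards to homotopic tails with a common starting point. By Remark~\ref{rem:nat}(i) and Lemma~\ref{le:L}(i),(ii), this does not change their images. So all tails have the same image. By Lemma~\ref{le:exit}, every element of $\Pp(\tA)$ ends with a tail, starting just before its first return to $\Ss_1$. The image is therefore everything.
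\end{proof}

This shows that $\Pp(\tA)$ is nonempty, and that it is connected when $n=1$. Let $n\ge2$. The next two propositions complete the proof of Theorem~\ref{thm:comp}.

\begin{prop}\label{prop:conn}
If $\mu(\tA)>n$ and $i_{-1}(\tA)\ge3$, then $r(\tA)\ge3$ and $\Pp(\tA)$ is connected.
\end{prop}

\begin{proof}
Put $\Lambda^\pm=\pm\,\mathrm{diag}(2,1/2)$. A positive path from $\1$ in $\Sp(2)$ can visit in turn the following conjugacy classes~\cite[\S3.1]{LM}:
$$
\begin{array}{c|cccc}
 & \text{rotations in }(0,\pi) & \Lambda^- & \text{rotations in }(\pi,2\pi) & \Lambda^+\\ \hline
(i_1,i_{-1}) & (1,0) & (1,1) & (1,2) & (2,2)
\end{array}
$$
The pattern then repeats, each full turn adding $(2,2)$. Let $A_*=\Lambda^+\oplus\Lambda^-\oplus R$, lifted as in the table, where $R$ is a small positive rotation of $\R^{2n-4}$. Then $r(A_*)=3$.

We claim that there is a positive path from a conjugate of $A_*$ to $\tA$. First move $\tA$ slightly backwards to make its spectrum simple. Then turn the elliptic blocks back a little further, while deforming the hyperbolic part. By Lemma~\ref{le:adm} we may thus assume, with $\mu$ and $i_{-1}$ unchanged, that $A$ is a sum of rotations, copies of $\Lambda^-$, and at most one $\Lambda^+$. The element $\tA$ differs from the sum of the tabulated lifts by $k\ge0$ full turns, which may be assigned to any blocks. We need one block with $i_1\ge2$ and another with $i_{-1}\ge1$.

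\smallskip\noindent$\bullet$ If $\Lambda^+$ occurs, it is the first block. If $k\ge1$, give a turn to another block. If $k=0$, another block has $i_{-1}\ge1$ because $i_{-1}(\tA)\ge3$.

\noindent$\bullet$ If $\Lambda^+$ does not occur, then $k\ge1$. If $k\ge2$, give turns to two blocks. If $k=1$, some tabulated lift has $i_{-1}\ge1$, and we give the turn to a different block.

\smallskip\noindent
This proves the claim, and so $r(\tA)\ge3$. By Lemma~\ref{le:tail} it is now enough to find a tail $\delta_0$ ending at $A_*$ such that all the paths which end with $\delta_0$ are positively homotopic.

Write $\R^4=L\oplus JL$ with $L$ Lagrangian, and put $\Lambda(Q)=2Q\oplus\frac12Q$ for $Q\in\OO(L)$. Let $\ell_u\subset L$ be the line at angle $\pi u$, and let $\sigma_u$ be the reflection of $L$ which reverses it. Let $R_u(\theta)$ be the rotation of the plane $\ell_u\oplus J\ell_u$ through $\theta$. It is generated by a nonnegative Hamiltonian, and $R_u(\pi)\Lambda(Q)=\Lambda(\sigma_uQ)$. For small $\eps>0$ the paths
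$$
\delta_u(s)=e^{\eps(s-1)J}\bigl(R_u(\pi s)\Lambda(-\sigma_u\sigma_0)\oplus R\bigr),\qquad 0\le s\le1,
$$
are positive and $1$-periodic in $u$. They all end at $\Lambda(-\sigma_0)\oplus R=A_*$, and they start at elements with $\mu=n$ and $r=2$. The first summand of $\delta_u(0)$ is hyperbolic. As $u$ goes from $0$ to $1$, its expanding part goes once round $\pi_1\GL(2,\R)$, since $\sigma_u\sigma_0$ is the rotation through $2\pi u$.

Choose a short positive path to $\delta_0(0)$ which is a sum of paths in $\Sp(2)$. Let $\gamma_u$ be the admissible path in which the first summand goes on to follow that of $\delta_v(0)$, for $v$ from $0$ to $u$, while the remaining rotation is completed. By Lemma~\ref{le:adm}, the concatenations $\gamma_u*\delta_u$ show that the paths $\gamma_k*\delta_0$, $k\in\Z$, are all positively homotopic. But $\gamma_k$ is a $k$-twist of $\gamma_0$. By Remark~\ref{rem:nat}(ii) and Lemma~\ref{le:L}(ii), the $\gamma_k$ represent all components of $\Pp(\delta_0(0))$.
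\end{proof}

\begin{prop}\label{prop:inf}
If $\mu(\tA)>n$ and $i_{-1}(\tA)=2$, then $r(\tA)=2$ and $\Pp(\tA)$ has infinitely many components.
\end{prop}

\begin{proof}
The value of $r$ is given by (\ref{eq:two}). Let $A_t$ belong to $\Pp(\tA)$, and let $t_1\in(0,1)$ be the time of its first return to $\Ss_1$. By Lemma~\ref{le:exit} and (B2), $i_{-1}(A_{t_1})=2$ and $A_{t_1}$ has no negative eigenvalue. Let $t_0$ be the last time before $t_1$ at which $-1$ is an eigenvalue. Then $i_{-1}(A_{t_0})\le1$, so by (\ref{eq:bott}) and (B3) the matrix $A_{t_0}$ has no positive eigenvalue. By (B1) and (B2), the times $t_0$ and $t_1$ depend continuously on the path.

For $t_0<t<t_1$ the form $T_t=S_{A_t}$ is nondegenerate of signature $(2,2n-2)$, and $A_t$ preserves it. Choose $a<b$ in $(t_0,t_1)$ such that there is no positive eigenvalue on $[t_0,a]$ and no negative eigenvalue on $[b,t_1]$. Consider in succession the three paths
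$$
(sX_a+\1)(sX_a-\1)^{-1},\qquad A_{t\in[a,b]},\qquad (X_b+s\1)(X_b-s\1)^{-1},
$$
with $s$ going from $0$ to $1$ in the first and from $1$ to $0$ in the last. They preserve $T_a$, $T_t$ and $T_b$ respectively. After trivializing the family of forms, we obtain a path from $-\1$ to $\1$ in $\OO(2,2n-2)$. Retract it to $\OO(2)\times\OO(2n-2)$, and let $\pi w$ be the total angle in the first factor. The odd integer $|w|$ does not depend on the trivialization, because the endpoints are central. It does not depend on $a$ and $b$ either, and it is locally constant on $\Pp(\tA)$.

For $b$ near $t_1$ we have $r(A_b)=2$, so $\Pp(A_b)$ is disconnected. By Lemma~\ref{le:orth}, a short path along which $\dim E(T_t)\le1$ has marks which can be deformed to $\1$. All such paths lie in one component. So some path in $\Pp(A_b)$ has $\dim E(T_t)\ge2$ at some time. Extend it to $\tA$. By (\ref{eq:bott}), $E(T_t)$ is a plane at that time, and the time lies in the interval $(t_0,t_1)$ of the extended path.

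Make a $k$-twist there, and apply Lemma~\ref{le:adm}. This inserts a loop of degree $k$ in the subgroup $\GL(E)\subset\OO(2,2n-2)$, which acts dually on the null planes $E$ and $E'$. The subgroup $\SO(E)$ has degree $\pm1$ in the factor $\OO(2)$. Hence $w$ changes by $\pm2k$, and so $|w|$ takes infinitely many values.
\end{proof}

\section{Periodic Hamiltonian systems}

Consider the systems $\dot x=JP_tx$ with $P_t$ symmetric, continuous and $1$-periodic. Such a system is strongly stable exactly when all eigenvalues of its monodromy lie on the unit circle and are Krein definite. Gelfand and Lidskii~\cite{GL} classified the components of the set of strongly stable systems, called {\bf stability domains}, by the index and by the order of the Krein signs along the circle. These data determine $\mu$ and $r$, since the Krein signs give the jumps of $i_z$. Our results say when two systems in the same domain, both with $P_t>0$, can be joined without losing either positivity or strong stability.

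\begin{cor}
In a stability domain with invariants $\mu$ and $r$, the set of systems with $P_t>0$ is empty if $\mu<n$. Otherwise it has the number of components given in Theorem~\ref{thm:comp}.
\end{cor}

\begin{proof}
The condition $P_0=P_1$ may be ignored, since it can be restored near $t=1$ with an arbitrarily small change of the monodromy. The endpoint map is then an open map onto a connected subset of $\tG$, and its fibres are the spaces $\Pp(\tA)$. If they are connected, so is the total space.

In the other cases the invariants which separate the components of the fibres remain locally constant when the endpoint moves. For $\mu=n$ and $r\ge3$ we use the class in $\Z/2$ of Remark~\ref{rem:twist}, whose level sets in each fibre are connected. For $\mu=n$ and $r=2$ we use the degree in Lemma~\ref{le:L}(iii), computed with the path of marks $b(sS)$; see Remark~\ref{rem:nat}. For $\mu>n$ and $r=2$ we use the number $|w|$ of Proposition~\ref{prop:inf}.
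\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} A.~Abbondandolo, G.~Benedetti and L.~Polterovich, Lorentz--Finsler metrics on symplectic and contact transformation groups, arXiv:2210.02387.

\bibitem{B} R.~Bott, On the iteration of closed geodesics and the Sturm intersection theory, {\em Comm. Pure Appl. Math.} {\bf 9} (1956), 171--206.

\bibitem{CHS} B.~Cain, D.~Hershkowitz and H.~Schneider, Theorems of the alternative for cones and Lyapunov regularity of matrices, {\em Czechoslovak Math. J.} {\bf 47} (1997), 487--499.

\bibitem{C} T.~Courant, Dirac manifolds, {\em Trans. Amer. Math. Soc.} {\bf 319} (1990), 631--661.

\bibitem{GL} I.~M.~Gelfand and V.~B.~Lidskii, On the structure of the regions of stability of linear canonical systems of differential equations with periodic coefficients, {\em Uspekhi Mat. Nauk} {\bf 10} (1955), no.~1, 3--40.

\bibitem{H} J.~Hedicke, A causal characterisation of $\mathrm{Sp}^+_{\mathrm{ell}}(2n)$, arXiv:2211.03707.

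\bibitem{LM} F.~Lalonde and D.~McDuff, Positive paths in the linear symplectic group, in {\em The Arnold--Gelfand Mathematical Seminars}, Birkh\"auser, 1997; arXiv:dg-ga/9606006.

\bibitem{Lo} Y.~Long, {\em Index Theory for Symplectic Paths with Applications}, Progress in Mathematics 207, Birkh\"auser, 2002.

\bibitem{Mc} M.~C.~McCord, Singular homology groups and homotopy groups of finite topological spaces, {\em Duke Math. J.} {\bf 33} (1966), 465--474.

\bibitem{Sch} C.~Scherer, $H_\infty$-control by state-feedback for plants with zeros on the imaginary axis, {\em SIAM J. Control Optim.} {\bf 30} (1992), 123--142.

\bibitem{Sl} J.~Slimowitz, The positive fundamental group of $\Sp(2)$ and $\Sp(4)$, arXiv:dg-ga/9712003.

\bibitem{WZ} J.~Wang and Q.~Zhou, The positive fundamental group of $\Sp(2n)$, arXiv:2405.07398.

\bibitem{W} M.~Wojtkowski, Invariant families of cones and Lyapunov exponents, {\em Ergodic Theory Dynam. Systems} {\bf 5} (1985), 145--161.

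\end{thebibliography}

\end{document}
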